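\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal tame degrees in Krull monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid $H$ whose class group $G$ is finite and has prime divisors in all classes. Gao, Geroldinger, and Schmid determined when the tame degree equals $\mathsf D^*(G)$, the standard lower bound for the Davenport constant, and they proved that for fixed exponent it grows quadratically with the rank of $G$. We give a short and self-contained proof of their theorem. It rests on a weight attached to a basis of $G$, which computes the relevant factorization lengths exactly. For $G = C_n^r$ with $n \ge 3$ and $r \ge 2$ the method yields $\mathsf t(H) > 1 + d(d-1)/n$, where $d = r(n-1)$.
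\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

If an atom $u$ of a monoid $H$ divides an element $a$, then some factorization of $a$ contains $u$, but a given one need not. The tame degree $\mathsf t(H)$ bounds the number of atoms that have to be exchanged to make $u$ appear. It vanishes precisely for factorial monoids, and its finiteness underlies many structural results on non-unique factorizations (see \cite{GHK}, and \cite[Section 5]{GZ} for later work on tame degrees of Krull monoids).

Suppose that $H$ is a Krull monoid with finite class group $G$, that $|G| \ge 3$, and that there are prime divisors in all classes. The Davenport constant $\mathsf D(G)$ then controls the tame degree from both sides:
\[
\mathsf D^*(G) \le \mathsf D(G) \le \mathsf t(H) \le 1 + \frac{\mathsf D(G)\big(\mathsf D(G)-1\big)}{2} \,.
\]
The main theorem of Gao, Geroldinger, and Schmid \cite[Theorem 4.12]{GGS} lists the groups with $\mathsf t(H) = \mathsf D^*(G)$, and states that for fixed exponent the upper bound has the correct order of magnitude. We reprove all three of its parts (Theorem \ref{main}). The complementary results of \cite[Section 5]{GGS} are not our subject.

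The only earlier proof known to us is the original one. It combines a lower bound of cross number type, transfer results, a gluing procedure for direct sums, three structural lemmas on elementary $2$-groups, separate examples over $C_3^2$ and $C_4^2$ whose factorizations have to be analyzed, and a further construction for the quadratic growth. Our proof starts from one inequality (Lemma \ref{weight}), which turns a minimal zero-sum sequence into a lower bound for $\mathsf t(H)$ by adding up the coordinates of its terms. Applied to a constant sequence, it settles all groups not of the form $C_n^r$. Applied to one further sequence, it settles the non-exceptional groups $C_n^r$ with $r \ge 2$, the effect of a second prime divisor over $C_2^3$, and the quadratic growth, all at once. For $C_n^r$ and large $r$, the resulting bound exceeds that of \cite[Lemma 4.3]{GGS} by a factor of about $(n-1)^2$. What remains are cyclic groups and five small groups, and these are handled directly. Beyond the definitions, no result from the literature is needed.

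Several ingredients are due to others. Making a quotient live on independent elements is the device behind the lower bounds in \cite[Section 6.5]{GHK} and \cite[Section 4]{GGS}. For a basis of elements of prime power order, Proposition \ref{lower}.1 is the bound of \cite[Proposition 6.5.2]{GHK}. For $n=2$, the sequences in Proposition \ref{lower}.2 are those of \cite[Lemmas 4.3 and 4.9]{GGS}, and the prime power case of Lemma \ref{cyclic} specializes a construction from \cite[Lemma 4.1]{GGS}. Lemmas \ref{davenport} and \ref{basic} are known and are proved for completeness. The weight itself is familiar as the $g$-norm in cyclic groups, and it has the same form as the age of Ito and Reid \cite{IR}. Our contribution is the general form of Lemma \ref{weight}, its application to $C_n^r$ for $n \ge 3$, and the short proofs of the upper bounds for the small groups.

\section{Preliminaries} \label{sec2}

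Our notation follows \cite{GHK}. We write $[a,b]$ for the set of integers between $a$ and $b$, and $C_n$ for a cyclic group of order $n$. Throughout, $G$ is a finite abelian group, written additively.

\medskip
\noindent
{\bf Factorizations.} Monoids are commutative and cancellative. Since units do not affect the invariants under discussion, we also take them to be reduced. The set $\mathsf L(a)$ consists of the lengths of all factorizations of $a$ into atoms. The distance of two factorizations is found by cancelling their common atoms and taking the larger of the two remaining lengths. If $a$ lies in the free abelian monoid $\mathcal F(P)$ with basis $P$, then $|a|$ is the number of its prime factors, counted with multiplicity, and $\supp(a)$ is the set of these primes.

\medskip
\noindent
{\bf Krull monoids.} A Krull monoid $H$ has an inclusion $H \subset \mathcal F(P)$, its divisor theory, such that divisibility in $H$ is induced by $\mathcal F(P)$ and every $p \in P$ is a greatest common divisor of elements of $H$. The class group $G$ is the quotient group of $\mathcal F(P)$ modulo that of $H$, and $[a]$ denotes the class of $a$. Hence, if all classes contain prime divisors,
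\begin{equation} \label{model}
H = \{ a \in \mathcal F(P) \mid [a] = 0 \} \,, \quad \text{where the homomorphism $[\,\cdot\,] \colon \mathcal F(P) \to G$ maps $P$ onto $G$.}
\end{equation}
For any monoid of this form, we say that the class $g$ contains the prime $p$ if $[p] = g$.

\medskip
\noindent
{\bf Zero-sum sequences.} The elements of $\mathcal F(G)$ are called sequences, and $\sigma(S)$ is the sum of the terms of a sequence $S$. Taking $P = G$ and $[S] = \sigma(S)$ in \eqref{model} gives the monoid $\mathcal B(G)$ of zero-sum sequences. Its atoms are the minimal zero-sum sequences, and $\mathsf D(G)$ is their maximal length. They are exactly the sequences $(-\sigma(S))S$ with $S$ zero-sum free, which means that no nonempty subsequence of $S$ has sum zero. A product of primes is an atom of a monoid \eqref{model} if and only if the classes of these primes form a minimal zero-sum sequence.

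Nonzero elements $e_1, \ldots, e_r \in G$ are independent if the sum of the groups $\langle e_i \rangle$ is direct, and then $\prod_i e_i^{\ord(e_i)-1}$ is zero-sum free. If $G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $1 < n_1 \mid \ldots \mid n_r$, then $r$ is the rank of $G$, and it follows that
\[
\mathsf D^*(G) := 1 + \sum_{i=1}^r (n_i - 1) \le \mathsf D(G) \,.
\]
Over $C_2^r$, zero-sum free means linearly independent, so $\mathsf D(C_2^r) = r+1$. The next estimate and its proof by characters go back to van Emde Boas and Kruyswijk \cite{EK} (see also \cite{AGP} and \cite[Theorem 5.5.5]{GHK}).

\begin{lemma} \label{davenport}
If $G$ has exponent $n \ge 2$, then $\mathsf D(G) \le 1 + n \log |G|$.
\end{lemma}

\begin{proof}
Let $g_1 \cdot \ldots \cdot g_\ell$ be zero-sum free, and let $\zeta_1, \ldots, \zeta_\ell$ be complex $n$th roots of unity. Expanding the product and summing over all characters $\chi$ of $G$, we find
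\[
\sum_{\chi} \prod_{j=1}^{\ell} \big( \chi(g_j) - \zeta_j \big) = |G| \prod_{j=1}^{\ell} (-\zeta_j) \ne 0 \,.
\]
So for each of the $n^\ell$ tuples $(\zeta_j)$ there is a character with $\chi(g_j) \ne \zeta_j$ for all $j$. One character serves $(n-1)^\ell$ tuples. Thus $1 \le |G| (1-1/n)^\ell \le |G| \exp(-\ell/n)$, and $\ell \le n \log |G|$.
\end{proof}

\section{Tameness, covers, and weights} \label{sec3}

{\it From here on, $H$ is any monoid of the form \eqref{model}. In particular, each statement on $H$ applies to $\mathcal B(G)$.}

\begin{definition} \label{def}
The {\it tame degree} $\mathsf t(H)$ is the least $N$ such that, whenever an atom $u$ divides $a \in H$, every factorization of $a$ is within distance $N$ of a factorization of $a$ containing $u$. We abbreviate $\mathsf t(\mathcal B(G))$ to $\mathsf t(G)$.

Atoms $v_1, \ldots, v_m$ with $m \ge 2$ form a {\it cover} of an atom $u$ if $u$ divides their product but no proper subproduct. The {\it quotient} of the cover is $w = u^{-1} v_1 \cdot \ldots \cdot v_m$.
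\end{definition}

As in \cite[Section 3]{GGS}, we work with the formula
\begin{equation} \label{formula}
\mathsf t(H) = \sup \, \max \{ m, \, 1 + \min \mathsf L(w) \} \,,
\end{equation}
where the supremum runs over all covers and is $0$ if there are none. To see it, note that a factorization of a multiple of $u$ contains either $u$ or a cover of $u$, and it suffices to refactor that cover. Conversely, by minimality, a cover of $u$ shares no atom with any factorization of its product that contains $u$.

\begin{lemma} \label{basic}
Put $D = \mathsf D(G)$.
\begin{enumerate}
\item Let $v_1, \ldots, v_m$ be a cover of $u$ with quotient $w$. Then $u = s_1 \cdot \ldots \cdot s_m$ with $1 \ne s_j \mid v_j$ in $\mathcal F(P)$, no prime of class $0$ divides $uw$, and
\begin{equation} \label{count}
m \le |u| \le D \,, \qquad 2 \min \mathsf L(w) \le |w| \le mD - |u| \,.
\end{equation}
Consequently, $\mathsf t(H) \le 1 + D(D-1)/2$.

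\smallskip
\item Let $u = q_1 \cdot \ldots \cdot q_m$ be an atom, with $m \ge 2$ and $q_j \in P$. If $q_1 b_1, \ldots, q_m b_m$ are atoms and all $b_j \in \mathcal F(P)$ are coprime to $u$, then these atoms form a cover of $u$ with quotient $b_1 \cdot \ldots \cdot b_m$.

\smallskip
\item If $|G| \ge 3$, or if $|G| = 2$ and the nonzero class contains two primes, then $\mathsf t(H) \ge D$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The $s_j$ exist because $\mathcal F(P)$ is free, and $s_j \ne 1$ by minimality. If a prime of class $0$ divided $v_j$, it would equal $v_j$ and $s_j$, hence also $u$, contrary to minimality. So every atom dividing $w$ has length at least $2$, and \eqref{count} follows. In particular $|w| \le D(D-1)$, and the last claim follows from \eqref{formula}.

2. A proper subproduct has fewer than $m$ prime factors from $\supp(u)$.

3. Let $|G| \ge 3$, so that $D \ge 3$. Take an atom $u = q_1 \cdot \ldots \cdot q_D$ and primes $q_j'$ with $[q_j'] = -[q_j]$. None of the atoms $q_j q_j'$ divides $u$, so each can supply at most one prime factor of $u$. Hence they form a cover of $u$ with $m = D$. If $|G| = 2$ and $p \ne p'$ lie in the nonzero class, then $p^2, {p'}^2$ is a cover of $pp'$.
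\end{proof}

Let $e_1, \ldots, e_r \in G$ be independent, of orders $n_1, \ldots, n_r$. We define the {\it weight} on $\langle e_1, \ldots, e_r \rangle$ by
\[
\| a_1 e_1 + \ldots + a_r e_r \| = \frac{a_1}{n_1} + \ldots + \frac{a_r}{n_r} \,, \quad \text{where} \quad a_i \in [0, n_i - 1] \,.
\]

\begin{lemma} \label{weight}
Let $U = g_1 \cdot \ldots \cdot g_m$, with $m \ge 2$, be a minimal zero-sum sequence over $\langle e_1, \ldots, e_r \rangle$. Suppose that each $e_i$ either does not occur in $U$ or contains two primes. Then
\[
\mathsf t(H) \ge 1 + \| -g_1 \| + \ldots + \| -g_m \| \,.
\]
\end{lemma}

\begin{proof}
Choose primes $p_i$ of class $e_i$. By assumption, there are primes $q_j \notin \{p_1, \ldots, p_r\}$ of class $g_j$. Write $-g_j = \sum_i a_{ij} e_i$ with $a_{ij} \in [0, n_i-1]$, and put $b_j = \prod_i p_i^{a_{ij}}$. As $\prod_i e_i^{a_{ij}}$ is zero-sum free, $q_j b_j$ is an atom. By Lemma \ref{basic}.2, these atoms form a cover of $q_1 \cdot \ldots \cdot q_m$ with quotient $w = b_1 \cdot \ldots \cdot b_m$. By independence, the only atoms composed of $p_1, \ldots, p_r$ are the $p_i^{n_i}$. So $w$ has just one factorization, and its length is $\sum_{i,j} a_{ij}/n_i = \sum_j \|-g_j\|$.
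\end{proof}

\section{Krull monoids with extremal tame degree} \label{sec4}

We first prove the lower bounds, then the upper bounds for the small groups, and finally assemble them in Theorem \ref{main}.

\begin{proposition} \label{lower}
Let $e_1, \ldots, e_r \in G$ be independent, of orders $n_1, \ldots, n_r$, where $r \ge 2$, and put $n = \lcm(n_1, \ldots, n_r)$.
\begin{enumerate}
\item We have $\mathsf t(H) \ge 1 + \sum_{i=1}^r \frac{n}{n_i}(n_i - 1)$.

\smallskip
\item Let $n_1 = \ldots = n_r = n$. If $n = 2$, assume that $r \ge 3$, and that $r$ is even or $e_r$ contains two primes. Then
\[
\mathsf t(H) > 1 + \frac{d(d-1)}{n} \,, \quad \text{where} \quad d = r(n-1) \,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e = e_1 + \ldots + e_r$. This element has order $n$, and $\|-e\| = \sum_i (n_i-1)/n_i$.

1. Apply Lemma \ref{weight} to $U = e^n$.

2. The $r$ elements $e, e+e_1, \ldots, e+e_{r-1}$ generate $\langle e_1, \ldots, e_r \rangle \cong C_n^r$, so they are independent and of order $n$. Therefore
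\[
U = f \, e^{n-1} \prod_{i=1}^{r-1} (e + e_i)^{n-1} \,, \quad \text{with} \quad f = (r+1)(e_1 + \ldots + e_{r-1}) + r e_r \,,
\]
is a minimal zero-sum sequence. We check the hypothesis of Lemma \ref{weight}. Each of $e$ and $e + e_i$ has at least two nonzero coordinates. If $f = e_i$ with $i < r$, then $n \mid r$, so $f = e_1 + \ldots + e_{r-1}$ and $r = n = 2$, which is excluded. If $f = e_r$, then $n$ divides $r+1$ and $r-1$. So $n = 2$ and $r$ is odd, and in this case $e_r$ contains two primes.

Thus the lemma applies. The sequence $f^{-1}U$ has $d$ terms, and we have $\|-e\| = d/n$ and $\|-(e+e_i)\| = (d-1)/n$. The assertion follows.
\end{proof}

\begin{lemma} \label{cyclic}
If $G$ is cyclic of order $n \ge 5$, then $\mathsf t(H) > n$.
\end{lemma}

\begin{proof}
If $n = n_1 n_2$ with coprime $n_1, n_2 \ge 2$, then Proposition \ref{lower}.1 gives $\mathsf t(H) \ge 1 + 2n - n_1 - n_2 > n$.

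Otherwise $n$ is a prime power. Put $k = 2$ if $n$ is odd and $k = 3$ if $n$ is even, so that $\gcd(k,n) = 1$ and $2k < n$. Let $g$ generate $G$, and let $p, p', q$ be primes of classes $g, -g, kg$. By Lemma \ref{basic}.2, $n-2$ copies of $q p^{n-k}$ and two copies of $q {p'}^k$ form a cover of $q^n$, with quotient
\[
w = p^{(n-2)(n-k)} {p'}^{2k} = (pp')^{2k} (p^n)^{n-k-2} \,.
\]
Since $2k < n$, the only atoms that can divide $w$ are $pp'$ and $p^n$. So this is the only factorization of $w$, and its length is $n + k - 2 \ge n$.
\end{proof}

\begin{lemma} \label{small}
\
\begin{enumerate}
\item If $G$ is one of $C_2$, $C_3$, $C_4$, $C_2^2$, then $\mathsf t(H) \le \mathsf D^*(G)$.

\smallskip
\item We have $\mathsf t(C_2^3) \le 4 = \mathsf D^*(C_2^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These groups satisfy $\mathsf D(G) = \mathsf D^*(G)$ (for the cyclic ones, see the list below). By \eqref{formula} and \eqref{count}, it suffices to show that $\min \mathsf L(w) < \mathsf D(G)$ for every cover $v_1, \ldots, v_m$ of an atom $u$ with quotient $w$.

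\smallskip
1. Let $G = \langle g \rangle$ have order $n \le 4$. We use the weight defined by $g$, and give a product of primes the sum of the weights of their classes. An atom without primes of class $0$ then has positive integral weight. The minimal zero-sum sequences over $G \setminus \{0\}$ are
\[
g^2 \ \ (n=2); \qquad g^3, \ g(2g), \ (2g)^3 \ \ (n=3); \qquad g^4, \ g^2(2g), \ g(3g), \ (2g)^2, \ (2g)(3g)^2, \ (3g)^4 \ \ (n=4).
\]
All have weight $1$ except $(2g)^3$, $(2g)(3g)^2$, and $(3g)^4$, whose weights are $2$, $2$, and $3$. These three have weight $1$ with respect to $-g$, so we may choose $g$ such that $\|u\| = 1$. Moreover, a listed sequence containing $ag$, where $a \in [1,n-1]$, has weight at most $a$. With $s_j$ as in Lemma \ref{basic}.1, this gives $\|v_j\| \le n \|s_j\|$, whence
\[
1 + \min \mathsf L(w) \le \|u\| + \|w\| = \sum_{j=1}^m \|v_j\| \le n \|u\| = n \,.
\]

Let $G = C_2^2$, and assume that $\min \mathsf L(w) \ge 3$. Then \eqref{count} forces $m = |u| = 3$ and $|v_j| = 3$ for all $j$. An atom of length $3$ has one prime in each nonzero class. Hence $w$ has two primes in each nonzero class and is a product of two atoms, a contradiction.

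\smallskip
2. Let $G = C_2^3$ and $H = \mathcal B(G)$, and assume that $\min \mathsf L(w) \ge 4$. Then $8 \le |w| \le 4m - |u|$ by \eqref{count}, so $3 \le m \le |u| \le 4$. Atoms of length at least $3$ are squarefree. Thus, by minimality, each $v_j$ contains a term $g_j$ of $u$ that occurs in no other $v_i$. There is a subgroup $K$ of index $2$ such that $\supp(u) = K \setminus \{0\}$ if $|u| = 3$, and $\supp(u) = G \setminus K$ if $|u| = 4$. Having sum zero, each $v_j$ has an even number of terms outside $K$.

\smallskip
\noindent CASE 1: \,$m = |u| = 3$.

The only element of $K$ in $v_j$ is $g_j$, so $v_j$ is either $g_j^2$ or of odd length. Hence $|v_j| \le 3$ and $|w| \le 6$, a contradiction.

\smallskip
\noindent CASE 2: \,$m = |u| = 4$.

The only element of $G \setminus K$ in $v_j$ is $g_j$, so $v_j = g_j^2$. Hence $w = u$, a contradiction.

\smallskip
\noindent CASE 3: \,$m = 3$ and $u = g_1 g_2 g_3 g$.

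Since $|w| \ge 8$, each $v_j$ has length $4$. So it consists of $g_j$, $g$, and the two nonzero elements of $K$ other than $g_j + g$. The product $T$ of the three elements $g_j + g$ is the atom with support $K \setminus \{0\}$. Hence $w = g^2 T^2$ is a product of three atoms, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.12]{GGS}}] \label{main}
Let $H$ be a Krull monoid whose class group $G$ is finite and has prime divisors in all classes.
\begin{enumerate}
\item The equality $\mathsf t(G) = \mathsf D^*(G)$ holds precisely when $G$ is one of $C_3$, $C_4$, $C_2^2$, $C_2^3$.

\smallskip
\item Suppose that some nonzero class contains two distinct prime divisors. Then $\mathsf t(H) = \mathsf D^*(G)$ holds precisely when $G$ is one of $C_2$, $C_3$, $C_4$, $C_2^2$.

\smallskip
\item If $G$ has rank $r \ge 1$ and exponent $n$, then, with $M = 2n \log n$,
\[
r \le \mathsf D(G) \le Mr \quad \text{and} \quad \frac{r^2}{5} \le \mathsf t(H) \le M^2 r^2 \,.
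\]
Thus, for fixed exponent, $\mathsf t(H)$ has the same order of growth in $r$ as $1 + \mathsf D(G)(\mathsf D(G)-1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $|G| \le 2$ the monoid $\mathcal B(G)$ is free, so $\mathsf t(G) = 0 \ne \mathsf D^*(G)$. We may therefore suppose that $G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $r \ge 1$ and $1 < n_1 \mid \ldots \mid n_r = n$. The next two paragraphs are valid for every monoid \eqref{model}, hence for both $H$ and $\mathcal B(G)$.

If $r \ge 4$, let $s \in \{r-1, r\}$ be even. Proposition \ref{lower}.2, applied to a subgroup $C_{n_1}^s$, where $d/n_1 \ge s/2$ and $d \ge s$, gives
\begin{equation} \label{quadratic}
\mathsf t(H) > 1 + \frac{s(s-1)}{2} \,.
\end{equation}

We claim that $\mathsf t(H) > \mathsf D^*(G)$ unless $G$ is one of $C_2$, $C_3$, $C_4$, $C_2^2$, $C_2^3$. If $n_1 < n$, this follows from Proposition \ref{lower}.1. So let $G = C_n^r$. For $r = 1$ the claim is Lemma \ref{cyclic}. For $r \ge 2$ and $n \ge 3$, the number $d = r(n-1)$ satisfies $d - 1 \ge n$, and Proposition \ref{lower}.2 gives $\mathsf t(H) > 1 + d = \mathsf D^*(G)$. For $n = 2$ and $r \ge 4$ we use \eqref{quadratic}, since $s(s-1)/2 \ge s + 1 \ge r$.

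\smallskip
1. By the claim, only the four listed groups can satisfy the equality. They do so by Lemmas \ref{basic}.3 and \ref{small}.

\smallskip
2. The four listed groups satisfy the equality by Lemmas \ref{basic}.3 and \ref{small}.1. By the claim, it remains to exclude $G = C_2^3$. Choose a basis $(e_1, e_2, e_3)$ in which $e_3$ contains two prime divisors. Then Proposition \ref{lower}.2, with $d = 3$, gives $\mathsf t(H) > 4 = \mathsf D^*(G)$.

\smallskip
3. Lemma \ref{davenport} and $|G| \le n^r$ yield $r \le \mathsf D^*(G) \le \mathsf D(G) \le 1 + rn \log n \le Mr$. By Lemma \ref{basic}.1, it follows that $\mathsf t(H) \le \mathsf D(G)^2 \le M^2 r^2$. For $r \ge 4$, inequality \eqref{quadratic} gives
\[
\mathsf t(H) > 1 + \frac{(r-1)(r-2)}{2} \ge \frac{r^2}{5} \,.
\]
For $r \le 3$ we have $\mathsf t(H) \ge 2 \ge r^2/5$ by Lemma \ref{basic}.3. That lemma does apply when $|G| = 2$: if $p$ were the only prime divisor in the nonzero class, it would occur to an even power in every element of $H$, and so it would not be a greatest common divisor of such elements.
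\end{proof}

\end{document}
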